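\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\eee}{\mathcal{E}}
\newcommand{\Oish}{\widetilde{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\hv}{hv}
\DeclareMathOperator{\vol}{vol}

\title{Sparse Additive Emulators for Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study \emph{additive emulators}, which are sparse weighted graphs that reproduce all distances of an input graph up to an additive error.
For unweighted inputs, $O(n)$ edges are known to suffice for error $n^{\alpha+\eps}$, where $\alpha=(3-\sqrt5)/4\approx 0.191$.
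For weighted inputs one wants the error of a pair to depend only on the weights along its own shortest path, and the best linear-size bound of this kind has been $\Oish(\sqrt n)$ times the heaviest edge of the path.
We close this gap between the two settings.
Specifically, every weighted graph has an emulator on $O(n)$ edges in which the error of each pair is $O(\log n)$ times the \emph{sum of the $\Oish(n^{\alpha})$ heaviest edges} on its shortest path.
The emulator can be built in $\Oish(m\sqrt n)$ time, and for unweighted graphs it replaces the factor $n^{\eps}$ by a polylogarithm.

The second part of the paper analyzes the same construction at larger sizes.
With $\Oish(n^{1+1/(2^{k+1}-1)})$ edges, the error on a shortest path of $\ell$ edges is proportional to the sum of its $\ell^{1-1/k}$ heaviest edges.
Both of these exponents are optimal.
\end{abstract}

\section{Introduction}

Do edge weights make the distances of a graph harder to compress?
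If we accept multiplicative error, they do not: the greedy algorithm gives every graph, weighted or not, a subgraph on $O(n^{1+1/k})$ edges that stretches distances by a factor of at most $2k-1$ \cite{ADDJS93}.
Additive error is more delicate, since an additive guarantee needs a unit and a weighted graph may contain edges of many different scales.
A line of recent work has carried the classical constant-error constructions over to weighted graphs \cite{ABSKS20, ABHKS21, EGN21, LL24}, but these all use at least about $n^{4/3}$ edges.
This paper is about the sparser regime, where we consider two kinds of error.

\subsection{Additive Emulators}

All graphs in this paper are undirected and connected, with positive edge weights.
We write $n$ and $m$ for the numbers of nodes and edges.

\begin{definition} [Emulators \cite{DHZ00}]
An \emph{emulator} of a graph $G=(V,E,w)$ is a weighted graph $H$ on the node set $V$ with $\dist_H(s,t)\ge \dist_G(s,t)$ for all $s,t\in V$.
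The \emph{error} of the pair $s,t$ is $\dist_H(s,t)-\dist_G(s,t)$.
\end{definition}

Unweighted graphs have emulators with error $4$ on $\Oish(n^{4/3})$ edges \cite{DHZ00}, and any polynomially smaller size forces polynomial error \cite{AB17}.
The most studied case is that of $O(n)$ edges.
Here the error was reduced from $\Oish(n^{1/4})$ \cite{Pettie09} to about $n^{0.222}$ by Kogan and Parter \cite{KP23}, and then by Hoppenworth \cite{Hop23} to $O(n^{\alpha+\eps})$ on $O_\eps(n)$ edges, where
$$\alpha:=\frac{3-\sqrt5}{4}\approx 0.191.$$
The best lower bound is $\Omega(n^{1/14})$ \cite{BHVWX24}.

In a weighted graph, the simplest choice of unit is the largest weight in the whole graph.
However, this says nothing about pairs that are joined by much lighter edges.
It is better to use the weights on the path being approximated.

\begin{definition} [Heaviest Edges \cite{CZ01}]
For a path $P$, let $W_i(P)$ be the weight of its $i^{th}$ heaviest edge, or $0$ if it has fewer than $i$ edges.
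For an integer $\beta\ge1$, let
$$T_\beta(P):=W_1(P)+\dots+W_\beta(P).$$
\end{definition}

Error proportional to $W_1(P)$, for a shortest path $P$, is called \emph{local error} \cite{ABHKS21}.
Elkin, Gitlitz, and Neiman \cite{EGN21} obtained error $4W_1(P)$ on $\Oish(n^{4/3})$ edges, and error $\Oish(\sqrt n)\cdot W_1(P)$ on $O(n)$ edges.
The latter construction is a subgraph, but to our knowledge no better local error was known for linear-size emulators either.
(The toolkit of \cite{KP23} also handles weights, but its exponent exceeds $0.22$ already for unit weights.)

Roditty and Sapir \cite[Questions 2 and 3]{RS26} ask which unweighted emulators have weighted counterparts of the same size, and which guarantees can be stated in terms of $W_2,W_3,\dots$ rather than $W_1$ alone.
The reason for the second question is that a single edge may carry most of the weight of a path, and then an error of $\beta\cdot W_1(P)$ is about $\beta$ times the distance.
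Their own constructions use $W_2$, but have multiplicative stretch greater than $1$ at sizes below $n^{4/3}$.
We answer both questions for linear-size additive emulators:

\begin{theorem} \label{thm:linear}
Every $n$-node weighted graph $G$ has an emulator $H$ on $O(n)$ edges such that, for all nodes $s,t$ and every shortest $s\leadsto t$ path $P$,
$$\dist_H(s,t)\le \dist_G(s,t)+O(\log n)\cdot T_\beta(P), \qquad\text{where } \beta=O\left(n^{\alpha}\log^4 n\right).$$
It can be constructed with high probability in $\Oish(m\sqrt n)$ time.
\end{theorem}

In particular, the local error at linear size drops from $\Oish(n^{1/2})\cdot W_1(P)$ to $\Oish(n^{\alpha})\cdot W_1(P)$, with no assumption on the ratio between the weights.
Since $T_\beta(P)$ never exceeds the weight of $P$, the same emulator also has multiplicative stretch $O(\log n)$.
For unweighted graphs the error is $O(n^\alpha\log^5 n)$.
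This removes the $\eps$ from \cite{Hop23}, but we do not improve the exponent $\alpha$ itself, and the gap between $\alpha$ and $1/14$ remains open.

Theorem \ref{thm:linear} is the case $\eee=1$ of the following tradeoff.

\begin{theorem} \label{thm:tradeoff}
For any $1\le\eee\le n^{1/3}$, every $n$-node weighted graph has an emulator on $O(n\eee)$ edges in which the endpoints of every shortest path $P$ have error
$$O\left(\frac{\log n}{\log 2\eee}\right)\cdot T_\beta(P), \qquad\text{where } \beta=O\left(\left(n/\eee^{3}\right)^{\gamma}\log^4 n\right).$$
Here $\gamma=\alpha$ in general, and $\gamma=1/6$ if $\eee\ge n^{1/9}$.
It can be constructed with high probability in $\Oish(m\sqrt{n\eee})$ time.
\end{theorem}

\subsection{Sublinear Emulators}

One can also let the error grow with the distance.
Thorup and Zwick \cite{TZ06} showed that, for any fixed $k\ge2$, unweighted graphs have emulators on $O(n^{1+1/(2^{k+1}-1)})$ edges with error $O(d^{1-1/k})$ at distance $d$.
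Weighted variants appear in \cite{EGN19, KP23}, with error terms governed by a single largest weight.
Our construction gives a version in which each heavy edge pays only for itself:

\begin{theorem} \label{thm:sublinear}
For any fixed integer $k\ge2$, every $n$-node weighted graph has an emulator on $O(n^{1+1/(2^{k+1}-1)}\log^3 n)$ edges in which the endpoints of every shortest path $P$ with $\ell\ge1$ edges have error
$$O_k\left(T_{\beta}(P)\right), \qquad\text{where } \beta=\left\lceil \ell^{1-1/k}\right\rceil.$$
\end{theorem}

Abboud, Bodwin, and Pettie \cite{ABP18} proved that, for every $k\ge2$ and $\eps>0$, emulators on $O(n^{1+1/(2^k-1)-\eps})$ edges must have error $\Omega_k(d^{1-1/k})$ on some unweighted graphs.
Applying this with $k$ and with $k+1$ shows that neither exponent in Theorem \ref{thm:sublinear} can be lowered.

\paragraph{Technical Overview.}
Our emulator is a multiplicative spanner together with one kind of extra edge: for each of $O(\log n)$ sampling rates, every sampled node is joined to its nearest sampled nodes.
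This is a variant of the Thorup--Zwick hierarchy \cite{TZ06}, with rates that halve from one level to the next.

The analysis rests on a dichotomy due to Bodwin and Vassilevska Williams \cite{BV21}.
Either a ball contains many nodes, in which case a path cannot pass through many such balls without meeting a sparse sample, or else the shortest paths across it are cheap to preserve exactly.
Hoppenworth \cite{Hop23} showed that for emulators the dividing line is about $r^2$ nodes at radius $r$, and he handles the large balls recursively.
The recurrence that produces the exponent $\alpha$ is his.

Both of these constructions cluster the graph at a radius chosen in advance.
That is the obstacle to local error, because the right radius depends on the weights of the path, and different paths call for radii at unboundedly many scales.
Our main idea is to move the dichotomy and the recursion out of the construction and into the analysis of one path at a time.
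The extra edges are defined by counting nodes, with no reference to any radius, so the same edges serve every scale.
The analysis may then pick a separate weight threshold for each path, and it charges each edge above this threshold only once over the whole recursion.
Dropping the clustering is also what removes the factor $n^\eps$.

\section{The Construction} \label{sec:construction}

Throughout, $\dist$ without a subscript is distance in $G$, and $|P|$ is the total weight of a path $P$.
For a path or node $P$ and a radius $r\ge0$, we write
$$N(P,r):=\left\{v\in V \ \mid\ \dist(v,u)\le r \text{ for some node } u \text{ of } P\right\}.$$
The construction takes a parameter $\eee\ge1$, and it uses the quantities
$$\lambda:=8\ln n,\qquad L:=\lfloor\log_2 n\rfloor+1,\qquad \kappa:=\frac{\eee}{6\lambda L},\qquad \Lambda:=144\lambda^2L=O(\log^3 n).$$

A \emph{$\tau$-spanner} is a subgraph that stretches no distance by more than a factor of $\tau$.
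We need the following result from prior work.

\begin{theorem} [\cite{ADDJS93, LS22}] \label{thm:mult}
For every integer $j\ge1$, every $n$-node weighted graph has an $O(j)$-spanner on $O(n^{1+1/j})$ edges, and one can be computed in $\Oish(m)$ time.
\end{theorem}

\begin{mdframed}
\begin{enumerate}
\item \textbf{(Spanner)} Initialize $H$ to a $\tau$-spanner of $G$ on $O(n\eee)$ edges, using Theorem \ref{thm:mult} with $j=\lceil\log n/\log 2\eee\rceil$. Thus $\tau=O(j)$.

\item \textbf{(Hub Edges)} For each of the $L$ powers of two $h$ with $1\le h\le n$:
\begin{enumerate}
\item Sample each node into $A_h$ independently with probability $\min\{1,\lambda/h\}$.
\item For each $a\in A_h$, add an edge of weight $\dist(a,b)$ from $a$ to each of the $\lfloor\kappa h\rfloor$ nodes $b\in A_h\setminus\{a\}$ nearest to $a$ (or to all of them, if there are fewer).
\end{enumerate}
\end{enumerate}
\end{mdframed}

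No edge of $H$ is lighter than the distance between its endpoints, so $H$ is an emulator.

For the analysis, fix one shortest path $\pi(s,t)$ for each pair of nodes.
These may be chosen in any way that does not depend on the sampling, and the algorithm does not need to know them.
A \emph{segment} is a subpath of one of these paths, possibly a single node.
A \emph{neighborhood} is a set $N(P,r)$ where $P$ is a segment.
There are at most $n^4$ segments and the neighborhoods of each one are nested, so there are at most $n^5$ neighborhoods.
The next lemma contains everything we will use about the hub edges.

\begin{lemma} [Hubs] \label{lem:hubs}
With probability at least $1-2/n^2$, there are at most $n\eee$ hub edges, and for every real $x\ge\max\{1,\Lambda/\eee\}$ there is a node set $A(x)$ with the following two properties:
\begin{itemize}
\item (Hitting) $A(x)$ meets every neighborhood that has at least $x$ nodes.
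\item (Linking) If $a,b\in A(x)$ and $|N(a,\dist(a,b))|\le \eee x^2/\Lambda$, then $\dist_H(a,b)=\dist(a,b)$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a neighborhood $X$ and a level $h$.
If $|X|\ge h$, then $A_h$ misses $X$ with probability at most $e^{-\lambda}=n^{-8}$.
Also, a sum of independent indicators with mean at most $R/6$ exceeds $R$ with probability at most $2^{-R}$, by the Chernoff bound.
So, except with probability $2^{-6\lambda}\le n^{-8}$, we have
\begin{equation} \label{eq:count}
|X\cap A_h|\le 6\lambda\cdot\max\left\{1,|X|/h\right\}.
\end{equation}
There are at most $n^6$ choices of $X$ and $h$, so with probability at least $1-2/n^2$ none of these bad events occurs.
Assume this.
Taking $X=V$ gives $|A_h|\le 6\lambda n/h$, so each level adds at most $6\lambda n\kappa=n\eee/L$ edges.

If $x>n$, we may take $A(x)=\emptyset$.
Otherwise let $A(x):=A_h$, where $h$ is the power of two with $x/2<h\le x$.
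The hitting property is immediate.
For the linking property, let $a\ne b$ and $X:=N(a,\dist(a,b))$.
We have $1\le\eee x/\Lambda\le 2\eee h/\Lambda$ and $|X|/h\le 4\eee h/\Lambda$, so (\ref{eq:count}) gives
$$|X\cap A_h|\le \frac{24\lambda\eee h}{\Lambda}=\kappa h.$$
The set $X$ contains every node at least as close to $a$ as $b$ is.
Hence $b$ is among the $\lfloor\kappa h\rfloor$ sampled nodes nearest to $a$, however ties are broken, and the edge $(a,b)$ was added.
\end{proof}

From now on we assume that the conclusion of Lemma \ref{lem:hubs} holds.
In particular, $H$ has $O(n\eee)$ edges.

\begin{lemma} [Runtime] \label{lem:time}
The emulator can be constructed in $\Oish(m\sqrt{n\eee})$ time.
\end{lemma}
\begin{proof}
Consider a level $h$, and let $q:=\lfloor\kappa h\rfloor+1$.
One option is to run Dijkstra's algorithm from every node of $A_h$, in time $\Oish(m|A_h|)$.
The other is the standard search from all of $A_h$ at once, in which each node accepts and forwards only the first $q$ distinct sources that reach it, with ties broken by source name.
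This takes time $\Oish(mq)$.
It is correct because, if $a$ is among the $q$ sources nearest to $v$, then the same holds for every node on a shortest $a\leadsto v$ path.
Since $|A_h|\cdot\kappa h\le n\eee$, one of the two options takes time $\Oish(m\sqrt{n\eee})$.
\end{proof}

\section{Additive Emulators} \label{sec:additive}

We now prove Theorem \ref{thm:tradeoff}.
Fix a threshold $W>0$, and rescale all weights so that $W=1$.
Lemma \ref{lem:hubs} is unaffected by rescaling, so everything below holds for all thresholds at once, in the same emulator.
We will choose the threshold for each path at the very end.

An edge is \emph{heavy} if its weight exceeds $1$, and \emph{light} otherwise.
For a segment $P$ with endpoints $s,t$, we will use the following notations:
\begin{align*}
\err(P)&:=\dist_H(s,t)-|P|,\\
\hv(P)&:=\text{the total weight of the heavy edges of } P,\\
\vol(P)&:=\left|N(P,2|P|)\right|.
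\end{align*}
If $P$ is cut into consecutive pieces, then $\err(P)$ is at most the sum of the errors of the pieces.
The spanner inside $H$ gives
\begin{equation} \label{eq:trivial}
\err(P)\le\tau|P|.
\end{equation}

\subsection{Jumping}

Our first lemma skips the middle of a segment with a single hub edge.
It leaves behind a prefix and a suffix with small neighborhoods.
This plays the role of the greedy phase in \cite{Hop23}.

\begin{lemma} [Jump] \label{lem:jump}
Let $P$ be a segment, let $1\le r\le|P|/3$, and let $x\ge\max\{1,\Lambda/\eee\}$ satisfy $\vol(P)\le\eee x^2/\Lambda$.
Then there is a set $\mathcal{Q}$ of at most two edge-disjoint subpaths of $P$ such that $|N(Q,r)|<x$ for each $Q\in\mathcal{Q}$, and
$$\err(P)\le 6\tau r+\sum_{Q\in\mathcal{Q}}\err(Q)+\tau\left(\hv(P)-\sum_{Q\in\mathcal{Q}}\hv(Q)\right).$$
\end{lemma}
\begin{proof}
Mark each node of $P$ that is within distance $r$ of $A(x)$.
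By the hitting property, any subpath $Q$ without marked nodes has $|N(Q,r)|<x$.
So if no node is marked, we can take $\mathcal{Q}=\{P\}$.

Otherwise, let $u,v$ be the first and last marked nodes, and let $a,b\in A(x)$ be within distance $r$ of $u,v$ respectively.
We have $\dist(a,b)\le\dist(u,v)+2r\le|P|+2r$, and so
$$N(a,\dist(a,b))\subseteq N(P,|P|+3r)\subseteq N(P,2|P|).$$
Thus the linking property applies to $a,b$.
Using the spanner to travel from $u$ to $a$ and from $b$ to $v$, we get
$$\dist_H(u,v)\le\tau r+\left(\dist(u,v)+2r\right)+\tau r\le\dist(u,v)+4\tau r.$$

If $u$ is not the first node of $P$, then the part of $P$ leading to $u$ consists of a subpath without marked nodes, which we put in $\mathcal{Q}$, followed by one edge $e$.
By (\ref{eq:trivial}), this edge has error at most $\tau(1+\hv(e))$.
We treat the part after $v$ in the same way.
The lemma follows by adding up the pieces, since $2\tau\le2\tau r$.
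\end{proof}

\subsection{Blocks}

Next we bound the error of a segment $Q$ whose neighborhood is small.
Given $\rho\ge1$, we cut $Q$ into \emph{$\rho$-blocks} by repeatedly removing the shortest prefix of weight at least $\rho$.
What remains at the end is the \emph{leftover}, which has weight less than $\rho$.
A block $R$ is \emph{heavy} if $\hv(R)\ge|R|/2$, and \emph{light} otherwise.
Heavy blocks will pay for their own error, while light blocks behave like paths in an unweighted graph:

\begin{lemma} [Light Blocks] \label{lem:blocks}
Every light $\rho$-block of $Q$ has weight at most $2\rho$ and more than $\rho/2$ nodes.
Moreover,
$$\sum_{R \text{ a light block}}|N(R,4\rho)|\le 10\,|N(Q,4\rho)|.$$
\end{lemma}
\begin{proof}
Let $R$ be a light block.
Its last edge has weight at most $\max\{1,\hv(R)\}\le\max\{1,|R|/2\}$, and its other edges have total weight less than $\rho$.
Hence $|R|\le2\rho$.
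Its light edges have total weight more than $|R|/2\ge\rho/2$, so there are more than $\rho/2$ of them.

Now suppose that a node is within distance $4\rho$ of both the $i^{th}$ and the $j^{th}$ block, where $i<j$.
These two blocks are then within distance $8\rho$ of each other.
Since $Q$ is a shortest path, they are also at distance at least $(j-i-1)\rho$.
So $j-i\le9$, and no node is counted more than $10$ times in the sum.
\end{proof}

The following lemma is where we use the dichotomy between small and large balls.
The function $f$ stands for an error bound that is already known for short segments.

\begin{lemma} [Thin Segments] \label{lem:thin}
Let $\rho\ge2\Lambda$ and $M_0:=\eee\rho^2/(4\Lambda)$.
Let $f$ be a positive nondecreasing function on $(0,\infty)$ such that $f(M)/M$ is nonincreasing.
Let $Q$ be a segment, and suppose that every subpath $R$ of $Q$ with $|R|\le2\rho$ satisfies
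\begin{equation} \label{eq:hyp}
\err(R)\le\tau\left(f(\vol(R))+10\hv(R)\right).
\end{equation}
Then
$$\err(Q)\le\tau\left(5\rho+30\,|N(Q,4\rho)|\cdot\frac{f(M_0)}{M_0}+10\hv(Q)\right).$$
\end{lemma}
\begin{proof}
Cut $Q$ into $\rho$-blocks.
For a light block $R$, let $M_R:=|N(R,4\rho)|$, and call $R$ \emph{small} if $M_R\le M_0$ and \emph{large} otherwise.
Since $|R|\le2\rho$, every subpath of $R$ has volume at most $M_R$.

We first deal with the small blocks.
Each of them has more than $\rho/2$ nodes, so by the hitting property it contains a node $a_R\in A(\rho/2)$.
If $R,R'$ are consecutive small blocks, then $\dist(a_R,a_{R'})\le4\rho$, and so
$$\left|N(a_R,\dist(a_R,a_{R'}))\right|\le M_R\le M_0=\eee(\rho/2)^2/\Lambda.$$
By the linking property, the subpath from $a_R$ to $a_{R'}$ has no error.
Thus a maximal run of consecutive small blocks is crossed without error, apart from two \emph{stubs}: the part before its first chosen node, and the part after its last chosen node.
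Each stub has weight at most $2\rho$ and volume at most $M_0$.

Assign the first stub of a run to the block just before the run, and the last stub to the block just after it.
A heavy or large block receives at most two stubs, and at most two stubs remain unassigned.
It remains to add up three kinds of contributions.
\begin{itemize}
\item The leftover and the unassigned stubs have total weight at most $5\rho$.
By (\ref{eq:trivial}), they contribute at most $5\tau\rho$.

\item A heavy block $R$ and its stubs have total weight at most $|R|+4\rho\le5|R|\le10\hv(R)$.
By (\ref{eq:trivial}), they contribute at most $10\tau\hv(R)$.

\item For a large block $R$, we apply (\ref{eq:hyp}) to $R$ and to each of its stubs.
All of these pieces have volume at most $M_R$.
So they contribute at most $3\tau f(M_R)$, plus $10\tau$ times the weight of their heavy edges.
\end{itemize}
The pieces are edge-disjoint, so the terms involving heavy edges add up to at most $10\tau\hv(Q)$.
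Finally, a large block has $M_R>M_0$ and hence $f(M_R)\le M_R\cdot f(M_0)/M_0$.
By Lemma \ref{lem:blocks},
\begin{equation*}
\sum_{R \text{ large}}3f(M_R)\le 30\,|N(Q,4\rho)|\cdot\frac{f(M_0)}{M_0}. \qedhere
\end{equation*}
\end{proof}

Note that the coefficient of $\hv$ is $10$ in both the hypothesis and the conclusion.
This is because the stubs next to a heavy block are paid for directly instead of recursively, and it is what keeps the cost of the heavy edges from growing with the depth of the recursion.

\subsection{Balancing the Parameters}

Let $1\le\eee\le n^{1/3}$ and $\gamma$ be as in Theorem \ref{thm:tradeoff}.
The property of $\gamma$ that we need is
\begin{equation} \label{eq:gamma}
\max\left\{1,\frac{y^{\gamma}}{\eee}\right\}^{2\gamma}\le y^{3\gamma-1/2}\qquad\text{for all } 1\le y\le n/\eee^3.
\end{equation}
For $\gamma=\alpha$, this holds because the left side is at most $y^{2\alpha^2}$ and $2\alpha^2=3\alpha-1/2$.
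For $\gamma=1/6$ and $\eee\ge n^{1/9}$, we have $y\le\eee^6$, and both sides equal $1$.
Define
$$\Gamma:=64\Lambda^{4/3}=O(\log^4 n)\qquad\text{and}\qquad f(M):=68\,\Gamma\cdot\max\left\{1,M/\eee^3\right\}^{\gamma}.$$
This function is nondecreasing, and $f(M)/M$ is nonincreasing.

\begin{lemma} [Error Bound] \label{lem:main}
Every segment $P$ satisfies $\err(P)\le\tau\left(f(\vol(P))+10\hv(P)\right)$.
\end{lemma}
\begin{proof}
We use induction on the number of edges of $P$.
Let $M:=\vol(P)$.
If $|P|\le f(M)$, then we are done by (\ref{eq:trivial}), so assume that $|P|>f(M)$.
Set
$$y:=\max\left\{1,M/\eee^3\right\},\qquad \rho:=\Gamma y^{\gamma}=\frac{f(M)}{68},\qquad x:=\Lambda\eee\sqrt y.$$

We have $x\ge\Lambda$, and $\eee x^2/\Lambda=\Lambda\eee^3y\ge M$, and $1\le4\rho\le|P|/3$.
So Lemma \ref{lem:jump} applies with $r=4\rho$, and it gives at most two subpaths $Q$ with $|N(Q,4\rho)|<x$.
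We apply Lemma \ref{lem:thin} to each of them.
This is allowed because $\rho\ge2\Lambda$, and because a subpath of weight at most $2\rho<|P|$ has fewer edges than $P$, so that (\ref{eq:hyp}) holds by induction.
Together the two lemmas give
$$\err(P)\le\tau\left(34\rho+60\cdot\frac{x}{M_0}\cdot f(M_0)+10\hv(P)\right),\qquad\text{where } M_0=\frac{\eee\rho^2}{4\Lambda}.$$

The first term is $34\rho=f(M)/2$, so it suffices to bound the second term by $f(M)/2$ as well.
We have
$$\frac{x}{M_0}=4\Lambda^2\,\Gamma^{-2}\,y^{1/2-2\gamma}.$$
Since $M_0/\eee^3\le(\rho/\eee)^2$, inequality (\ref{eq:gamma}) gives
$$f(M_0)\le68\,\Gamma\cdot\max\left\{1,\frac{\Gamma y^\gamma}{\eee}\right\}^{2\gamma}\le68\,\Gamma^{1+2\gamma}\,y^{3\gamma-1/2}.$$
We then compute:
\begin{align*}
60\cdot\frac{x}{M_0}\cdot f(M_0)&\le240\Lambda^2\,\Gamma^{2\gamma-2}\cdot68\,\Gamma y^{\gamma}\\
&\le240\Lambda^2\,\Gamma^{-3/2}\cdot f(M) \tag*{since $\gamma\le1/4$}\\
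&\le f(M)/2. \tag*{since $\Gamma^{3/2}=512\Lambda^2$ \qedhere}
\end{align*}
\end{proof}

We can now choose the threshold.

\begin{proof} [Proof of Theorems \ref{thm:linear} and \ref{thm:tradeoff}]
Let $\beta:=\lceil f(n)\rceil=O((n/\eee^3)^\gamma\log^4 n)$.
For each pair $s,t$, let $\pi(s,t)$ be a shortest path that minimizes $T_\beta$.
It suffices to prove the bound for $P=\pi(s,t)$.

If $P$ has fewer than $\beta$ edges, then $\err(P)\le\tau|P|=\tau T_\beta(P)$.
Otherwise, use the threshold $W:=W_\beta(P)$.
Then $\beta W\le T_\beta(P)$.
Every heavy edge of $P$ is among its $\beta$ heaviest edges, so also $\hv(P)\le T_\beta(P)$.
In the original units, Lemma \ref{lem:main} says that
$$\err(P)\le\tau\left(\beta W+10\hv(P)\right)\le11\tau\cdot T_\beta(P).$$
The size and the runtime are given by Lemmas \ref{lem:hubs} and \ref{lem:time}.
\end{proof}

\section{Sublinear Emulators} \label{sec:sublinear}

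We now prove Theorem \ref{thm:sublinear}.
Fix $k$, and run the construction of Section \ref{sec:construction} with
$$\eee:=\Lambda\mu,\qquad\text{where } \mu:=n^{1/(2^{k+1}-1)}.$$
Then $H$ has $O(n\mu\log^3 n)$ edges and $\tau=O_k(1)$.
Lemmas \ref{lem:jump} and \ref{lem:blocks} hold for every $\eee\ge1$, and we keep their notation, including the rescaled threshold $W=1$.
Define
$$U_i:=\mu^{2^{i+1}-1},\qquad\text{so that } U_0=\mu,\quad U_i=\eee U_{i-1}^2/\Lambda,\quad\text{and } U_k=n.$$
The induction below follows the one in \cite{TZ06}; the new part is the treatment of heavy edges.

\begin{lemma} [Sublinear Error Bound] \label{lem:sub}
Let $c_1:=12$ and $c_i:=2c_{i-1}+26$.
For $1\le i\le k$, every segment $P$ with $\vol(P)\le U_i$ satisfies
$$\err(P)\le c_i\tau\left(\max\{1,|P|\}^{1-1/i}+\hv(P)\right).$$
\end{lemma}
\begin{proof}
First we observe that a segment of volume at most $U_0$ has no error.
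Indeed, Lemma \ref{lem:hubs} applies with $x=1$.
The hitting property forces $A(1)=V$, and then the linking property applies to the endpoints of the segment.

Let $i=1$.
If $|P|<6$, we are done by (\ref{eq:trivial}).
Otherwise apply Lemma \ref{lem:jump} with $r=2$ and $x=U_0$.
A light edge of a subpath $Q\in\mathcal{Q}$ has volume at most $|N(Q,2)|<U_0$, so it has no error.
Using (\ref{eq:trivial}) on the heavy edges gives $\err(Q)\le\tau\hv(Q)$, and hence $\err(P)\le\tau(12+\hv(P))$.

Now let $i\ge2$.
If $|P|<12^i$, then $|P|\le12\max\{1,|P|\}^{1-1/i}$, and we are again done by (\ref{eq:trivial}).
Otherwise let $\rho:=|P|^{1-1/i}$, so that $1\le4\rho\le|P|/3$.
Apply Lemma \ref{lem:jump} with $r=4\rho$ and $x=U_{i-1}$, and cut each $Q\in\mathcal{Q}$ into $\rho$-blocks.
The leftovers contribute at most $2\tau\rho$ in total, and a heavy block $R$ contributes at most $2\tau\hv(R)$.
A light block $R$ of $Q$ has weight at most $2\rho$ and volume at most $|N(Q,4\rho)|<U_{i-1}$.
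So by induction,
$$\err(R)\le c_{i-1}\tau\left(2\rho^{1-1/(i-1)}+\hv(R)\right).$$
There are at most $|P|/\rho$ blocks, and $|P|\cdot\rho^{-1/(i-1)}=\rho$.
Adding the term $6\tau r=24\tau\rho$ from Lemma \ref{lem:jump}, we get
\begin{equation*}
\err(P)\le\tau\left((26+2c_{i-1})\rho+c_{i-1}\hv(P)\right)\le c_i\tau\left(\rho+\hv(P)\right). \qedhere
\end{equation*}
\end{proof}

\begin{proof} [Proof of Theorem \ref{thm:sublinear}]
For each pair of distinct nodes $s,t$, let $\pi(s,t)$ be a shortest path for which the claimed bound is smallest.
Let $P=\pi(s,t)$ have $\ell$ edges, let $\beta=\lceil\ell^{1-1/k}\rceil\le\ell$, and rescale so that the threshold $W_\beta(P)$ equals $1$.
As before, both $\beta$ and $\hv(P)$ are at most $T_\beta(P)$.
Since $|P|\le\ell+\hv(P)$ and $\ell\ge1$, we have
$$\max\{1,|P|\}^{1-1/k}\le\ell^{1-1/k}+\hv(P)\le2T_\beta(P).$$
Every segment has volume at most $n=U_k$, so Lemma \ref{lem:sub} gives $\err(P)\le3c_k\tau\cdot T_\beta(P)$, which completes the proof.
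\end{proof}

\end{document}
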